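\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\Fm}{\overline F_{\max}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On Heisenberg Scaling of the Quantum Fisher Information of an Open and Noisy System in the Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady state of $N$ qubits which all suffer the same local noise and are reset at random at the same rate. For two qubits, the quantum Fisher information (QFI) per particle is known to pass the shot-noise value 1 by a small margin. We prove that it can grow linearly with $N$, which is the Heisenberg scaling. For dephasing of strength $\gamma$ and reset to the lower level at rate $r$, the optimum over all time-independent Hamiltonians is $1+Nr/(r+\gamma)$ up to absolute constant factors, and two-body interactions reach this order. For general noise, at any temperature and with any reset state, a many-body Hamiltonian gives linear growth if and only if the single-qubit dissipator is not unital.
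\end{abstract}

\section{Introduction}

The precision with which an interferometer estimates a phase is limited by the quantum Fisher information (QFI) of its input state. For $N$ qubits under a collective rotation, the QFI per particle $\Fm$ is at most 1 for separable states and at most $N$ for all states \cite{PS}. These are the shot-noise and Heisenberg limits. A mixture of states in which no more than $d$ qubits are entangled together has $\Fm\le d$ \cite{depth}. Heisenberg scaling, $\Fm\propto N$, therefore requires entanglement of a finite fraction of the system.

Local noise works against such entanglement. Hartmann, D\"ur and Briegel showed that a steady state can still be entangled if particles are randomly replaced by fresh ones \cite{HDB}. Altintas studied the QFI of this model for two qubits, with dephasing and non-dephasing noise \cite{Alt}. He found values just above the shot-noise limit, for example $\Fm=1.00226$ with dephasing. The gain is also bounded in other models with only local dissipation. Sauer, Gneiting and Buchleitner optimized the Hamiltonian of two decaying qubits and extended their solution to $W$-type mixtures of $N$ qubits \cite{SGB}. Collective spin models with independent decay reach a squeezing factor of two \cite{Lee}.

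Larger gains have been obtained with additional resources, such as collective jump operators \cite{coll,Gros,FP} or periodic driving with weak measurement \cite{FG}. Even then, weak single-spin dephasing can remove most of the steady-state squeezing \cite{Gros}. Ben-Or, Gottesman and Hassidim showed that weak non-unital noise can serve as a refrigerator in a quantum circuit \cite{BGH}. Liu and Xu recently bounded the entropy of condensed steady states under local dephasing \cite{LX}. To our knowledge, Heisenberg scaling has not been established for a time-independent Hamiltonian when the only dissipation is the same fixed single-qubit process on every qubit.

Here we establish it for the $N$-qubit master equation of \cite{HDB,Alt}. We first take dephasing noise and determine the optimal QFI up to constant factors, as a function of $N$ and of the rates. The lower bound uses a two-body Hamiltonian, and the upper bound holds for every Hamiltonian. We then take general noise and decide exactly when Heisenberg scaling is possible. All auxiliary qubits are counted in $N$ and are as noisy as the others.

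\section{QFI of an open noisy $N$-qubit system in the steady state}

The QFI of $\rho=\sum_\alpha p_\alpha|\alpha\rangle\langle\alpha|$ for a Hermitian generator $G$ is
\begin{equation}\label{qfi}
F(\rho,G)=\sum_{p_\alpha+p_\beta>0}\frac{2(p_\alpha-p_\beta)^2}{p_\alpha+p_\beta}|\langle\alpha|G|\beta\rangle|^2
=\max_{O=O^\dagger}\big(2\av{i[G,O]}-\av{O^2}\big).
\end{equation}
The second form \cite{Mac} follows by maximizing over each matrix element of $O$. The first form shows that $\sqrt F$ is a seminorm in $G$ and that $F\le4\av{G^2}$. The second shows that $F$ is lower semicontinuous in $\rho$ and that
\begin{equation}\label{cr}
|\av{[G,O]}|^2\le F(\rho,G)\av{O^2}.
\end{equation}
With $J_{\vec e}=\frac12\sum_i\vec e\cdot\vec\sigma^{\,i}$, the QFI per particle is $\Fm=\max_{|\vec e|=1}F(\rho,J_{\vec e})/N$.

We write $|0\rangle$ for the lower level, $\sigma_-=|0\rangle\langle1|$ and $q=|1\rangle\langle1|$. The master equation is
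\begin{equation}\label{master}
\dot\rho=-i[H,\rho]+\D\rho,\qquad \D=\sum_{i=1}^N\D_i,
\end{equation}
\begin{align}
\D_i\rho={}&B(1-s)\mathcal L[\sigma_-^i]\rho+Bs\,\mathcal L[\sigma_+^i]\rho+\frac{2C-B}{4}\mathcal L[\sigma_z^i]\rho\nonumber\\
&+r\big(|\chi\rangle_i\langle\chi|\otimes\tr_i\rho-\rho\big).
\end{align}
Here $\mathcal L[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The noise rates satisfy $2C\ge B\ge0$, and $s\in[0,1]$ is the temperature parameter. The last term resets the qubit to $|\chi\rangle$ at rate $r>0$. Its jump operators are $|\chi\rangle\langle\chi|$ and $|\chi\rangle\langle\chi^\perp|$. In a steady state every observable obeys
\begin{equation}\label{stat}
\av{i[H,O]}+\av{\D^\dagger O}=0 .
\end{equation}

The steady state is unique for every $H$. Taking $O$ in (\ref{stat}) to be the projector on the kernel of $\rho$ shows that the support of $\rho$ is invariant under all jump operators. A nonzero subspace invariant under all $|\chi\rangle_i\langle\chi^\perp|$ contains $|\chi\rangle^{\otimes N}$. If there were two steady states, the positive and negative parts of their difference would be stationary with orthogonal supports, and both supports would contain this vector.

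In both constructions below, $n$ qubits form a \emph{probe} and $m$ qubits form a \emph{register} which absorbs entropy from it. Let $k$ and $b$ be the sums of $q_i$ over the probe and over the register. On the probe we define $S_\pm=\sum_i\sigma_\pm^i$, $W=\sum_{i\ne j}\sigma_+^i\sigma_-^j$ and
\begin{equation}\label{Q}
Q=\vec S^{\,2}-\tfrac n2(\tfrac n2+1)=S_-S_+-(k+1)(n-k)=W-k(n-k),
\end{equation}
where $\vec S$ is the total spin. The operator $Q$ is nonpositive and commutes with $S_\pm$ and $k$. Also $S_-S_+=S_+S_-+n-2k$.

The Hamiltonian will pump the probe collectively. As in a superradiant laser \cite{Meiser}, the balance between a collective and a local process keeps $\av W$ of order $n^2$. The pump stops sharply at a level $k=w$, as in a trapping state of the micromaser \cite{trap}. A sharp edge in $k$ together with a long transverse spin gives a large QFI.

\subsection{Dephasing Case}

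The dephasing channel has $B=0$ and $C=\gamma$. We choose the reset state $|\chi\rangle=|0\rangle$. The derivation only needs $Bs=0$, so it also covers decay at zero temperature. The dissipator becomes
\begin{equation}\label{cold}
\D_i=\Gamma_1\mathcal L[\sigma_-^i]+\frac{2\Gamma_2-\Gamma_1}{4}\mathcal L[\sigma_z^i],\qquad \Gamma_1=r+B,\quad\Gamma_2=r+C .
\end{equation}
Thus $\D^\dagger q_i=-\Gamma_1q_i$ and $\D^\dagger\sigma_\pm^i=-\Gamma_2\sigma_\pm^i$. We put $\eta=\Gamma_1/\Gamma_2\in(0,2)$, which is $r/(r+\gamma)$ for dephasing.

\medskip\noindent\textbf{Result 1.} \emph{For the dissipator (\ref{cold}), the steady state of every Hamiltonian satisfies}
\begin{equation}\label{upper}
\Fm\le3+4\eta N .
\end{equation}
\emph{There is an absolute constant $c_0$ such that, whenever $\eta N\ge c_0$, some Hamiltonian with only one- and two-qubit terms has a steady state with}
\begin{equation}\label{lower}
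\Fm\ge\frac{\eta N}{100}.
\end{equation}

Since $H=0$ gives $\Fm=1$, the optimum is of order $1+\eta N$ for all $N$ and all rates. We first obtain (\ref{lower}) with one many-body term in $H$. We then replace that term by two-body terms, and finally prove (\ref{upper}).

\paragraph{The Hamiltonian.}
Let $N$ be large, $n=\lfloor2N/3\rfloor$ and $w=\lfloor N/12\rfloor$. We set aside $O(\log N)$ qubits for later use as mediators. The other $m=N/3-O(\log N)$ qubits form the register. The pump operator on the probe is
\begin{equation}\label{E}
E=S_+\,\varphi(S_-S_+)\,\frac{w-k}{w-k+10^{-3}},\qquad
\varphi(x)=\frac{2}{1.001\,\pi}\sum_{j=-7}^{\lceil\ln n\rceil+7}\frac{e^j}{x+e^{2j}} .
\end{equation}
The function $\varphi$ approximates $x^{-1/2}$. With $t=\ln\sqrt x$ we have $2\sqrt x\,e^j/(x+e^{2j})=\operatorname{sech}(t-j)$, and Poisson summation gives
\[
\frac1\pi\sum_{j\in\mathbb Z}\operatorname{sech}(t-j)=1+2\sum_{l\ge1}\operatorname{sech}(\pi^2l)\cos(2\pi lt).
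\]
The right side is within $3\cdot10^{-4}$ of 1. For $0\le t\le\ln n$, the terms omitted in (\ref{E}) contribute at most $4e^{-8}/[\pi(1-e^{-1})]<7\cdot10^{-4}$. Hence $0.998\le\sqrt x\,\varphi(x)\le1$ for $1\le x\le n^2$. This interval contains the spectrum of $S_-S_+$ on the levels $k<w$.

The operator $E$ commutes with $Q$, raises $k$ by one and vanishes on the level $k=w$. So $E$ and $E^\dagger$ preserve the subspace $\mathcal K=\{k\le w\}$. Let $\Pi_<$, $\Pi_w$ and $\Pi_>$ project on $k<w$, $k=w$ and $k>w$. On $\mathcal K$ we have
\begin{equation}\label{EE}
0.99\,\Pi_<\le E^\dagger E\le\Pi_<,\qquad EE^\dagger\le1 .
\end{equation}
We number the register qubits $1,\dots,m$, arrange them in a chain and take
\begin{equation}\label{H}
H=\lambda(T+T^\dagger),\qquad T=E\sigma_+^1+\sum_{l=1}^{m-1}\sqrt{\frac{2(m-l)}{m}}\;\sigma_-^l\sigma_+^{l+1}.
\end{equation}

\paragraph{The steady state.}
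The evolution preserves states supported on $\mathcal K$, so the unique steady state is supported there. Operator inequalities in this construction are understood on $\mathcal K$. We need three consequences of (\ref{stat}).

First, $H$ conserves $b-k$, while
\[
\D^\dagger(b-k)=-\Gamma_1(b-k),\qquad \D^\dagger(b-k)^2=-2\Gamma_1(b-k)^2+\Gamma_1(b+k).
\]
Therefore $\av b=\av k$ and
\begin{equation}\label{bk}
\av{(b-k)^2}=\av k\le w .
\end{equation}

Second, $H$ conserves $Q$, and $\D^\dagger Q=-2\Gamma_2W+\Gamma_1k(n+1-2k)$. By (\ref{Q}),
\[
\av Q=\av{h(k)},\qquad h(k)=\tfrac\eta2k(n+1-2k)-k(n-k).
\]
For $0\le k<w$ we have $h(k+1)-h(k)=\frac\eta2(n-1-4k)-(n-1-2k)\le0$. So $\av Q\ge h(w)$, and the operator $R=Q+(w+1)(n-w)$ satisfies
\begin{equation}\label{R}
\av R\ge\tfrac\eta2\,w(n-2w).
\end{equation}
It commutes with $T$, $k$ and $b$. Equation (\ref{Q}) also gives $0\le S_-S_+\le R\le n^2$ and $R\,\Pi_w=S_-S_+\Pi_w$.

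Third, we show that the probe is often at the level $w$. Each term of $T$ commutes with the adjoint of every other term, because on a shared qubit the two contain the same operator. Hence
\begin{align}
[T^\dagger,T]&=E^\dagger E(1-q_1)-EE^\dagger q_1+\sum_{l=1}^{m-1}\frac{2(m-l)}m(q_l-q_{l+1})\nonumber\\
&=E^\dagger E+(2-E^\dagger E-EE^\dagger)q_1-\frac{2b}m\;\ge\;0.99\,\Pi_<-\frac{2b}m .\label{comm}
\end{align}
The observable $O=iR(T-T^\dagger)$ does not depend on $\lambda$, and $i[H,O]=-2\lambda R[T^\dagger,T]$. We fix $\lambda>\|\D^\dagger O\|/2$. Then (\ref{stat}) gives $\av{R[T^\dagger,T]}\le1$. The Cauchy--Schwarz inequality and (\ref{bk}) give
\[
\av{Rb}\le w\av R+\av{R(b-k)}\le w\av R+n\sqrt{w\av R}.
\]
Since $R\ge0$ commutes with both sides of (\ref{comm}), we obtain
\begin{equation}\label{below}
0.99\,\av{R\,\Pi_<}\le\frac{2w}m\av R+\frac{2n}m\sqrt{w\av R}+1 .
\end{equation}

\paragraph{The QFI.}
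The levels $k>w$ lie in the kernel of $\rho$. Keeping only the terms of (\ref{qfi}) which connect the support to these levels, we find
\begin{equation}\label{edge}
F(\rho,J_x)\ge4\av{J_x\Pi_>J_x}=\av{S_-S_+\Pi_w}=\av R-\av{R\,\Pi_<}.
\end{equation}
Now let $\eta N\to\infty$, which forces $N\to\infty$. Then $2w/m\to1/2$ and $2n/m\to4$. By (\ref{R}), $\av R\ge(1-o(1))\eta N^2/48$, so $w/\av R=O(1/(\eta N))$. Equations (\ref{below}) and (\ref{edge}) give
\begin{equation}\label{final}
F(\rho,J_x)\ge\Big(\frac{49}{99}-o(1)\Big)\frac{\eta N^2}{48}>\frac{\eta N^2}{100}
\end{equation}
once $\eta N$ exceeds an absolute constant. The bound (\ref{edge}), and hence (\ref{final}), is unchanged if further qubits in the state $|0\rangle$ are appended.

\paragraph{Reduction to two-body interactions.}
Only $E\sigma_+^1$ and its adjoint are not two-body terms. We generate them by combining mediator gadgets \cite{gadget} with the standard linearization of rational expressions \cite{HMS}. We must check that few mediators suffice and that their noise does no harm.

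Say that an operator $X$ has size $d$ if $X=u^\dagger M^{-1}v$ with $u,v\in\mathbb C^d$ and an invertible $d\times d$ operator matrix $M=M_0+M_1$. Here $M_0$ has scalar entries, and $M_1$ is diagonal with entries that are sums of Hermitian single-qubit operators. Constants have size 1, scalar multiplication keeps the size, and sizes add under sums by taking direct sums. Consider also the matrices
\[
\begin{pmatrix}A&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}M&-vu'^\dagger\\0&M'\end{pmatrix},\qquad
\begin{pmatrix}M&v\\u^\dagger&0\end{pmatrix}.
\]
Their inverses contain the blocks $-A$, $M^{-1}vu'^\dagger M'^{-1}$ and $-X^{-1}$, the last one provided $X$ is invertible. So a Hermitian one-body operator $A$ has size 2, sizes add under products, and inversion adds 1. All denominators in (\ref{E}) are invertible. It follows that $X=-\lambda E\sigma_+^1$ has a size $d=O(\log n)$ which depends only on $n$.

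Next,
\[
X+X^\dagger=y^\dagger\widetilde M^{-1}y,\qquad
\widetilde M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\quad y=\begin{pmatrix}v\\u\end{pmatrix}.
\]
A Hadamard rotation of the two blocks turns the operator part of $\widetilde M$ into $\operatorname{diag}(M_1,-M_1)$. We apply this rotation to $\widetilde M$ and $y$, so that the off-diagonal entries of $\widetilde M$ are scalars. Now $H=H_0-y^\dagger\widetilde M^{-1}y$, where $H_0$ is the two-body chain part of (\ref{H}).

Take $2d$ mediator qubits, labelled by $a$. Let $\mathcal N=\sum_aq_a$, and let $P_j$ project on $\mathcal N=j$. Define
\begin{gather}
H_\mu=\mu^2\Delta+\mu V+H_0,\label{Hmu}\\
\Delta=\sum_{a,a'}\widetilde M_{aa'}\sigma_+^a\sigma_-^{a'}+\kappa\,\mathcal N(\mathcal N-1),\qquad
V=\sum_a(y_a\sigma_+^a+y_a^*\sigma_-^a).\nonumber
\end{gather}
This is a two-body Hamiltonian. The operator $\Delta$ conserves $\mathcal N$. It vanishes for $\mathcal N=0$ and acts as the invertible matrix $\widetilde M$ for $\mathcal N=1$. We choose $\kappa$ larger than the norm of the first sum in $\Delta$. Then the spectra of $\Delta$ in different sectors are disjoint.

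We use degenerate perturbation theory in the Schrieffer--Wolff form \cite{BDL}, at fixed $N$ and $\lambda$. For large $\mu$ it provides unitaries $U_\mu\to1$ such that $U_\mu^\dagger H_\mu U_\mu$ commutes with every $P_j$. Since $P_0VP_0=0$,
\[
U_\mu^\dagger H_\mu U_\mu P_0=H_0P_0-P_0V\Delta^{-1}VP_0+O(1/\mu)=H\otimes P_0+O(1/\mu).
\]
Let $\rho_\infty$ be any limit point of the steady states of $H_\mu$ as $\mu\to\infty$. The observable $U_\mu\mathcal NU_\mu^\dagger$ commutes with $H_\mu$. Inserting it in (\ref{stat}) and taking the limit gives $\Gamma_1\tr(\rho_\infty\mathcal N)=0$. Hence $\rho_\infty=\rho'\otimes P_0$.

Now insert $U_\mu(O\otimes P_0)U_\mu^\dagger$, where $O$ is any observable of the probe and the register. Because $\D_a|0\rangle\langle0|=0$, the limit is $\tr\rho'(i[H,O]+\D^\dagger O)=0$. By uniqueness, $\rho'$ is the steady state $\rho$ of (\ref{H}). So the steady states of $H_\mu$ converge to $\rho\otimes P_0$. Lower semicontinuity and the strict inequality (\ref{final}) prove (\ref{lower}) for all sufficiently large finite $\mu$.

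\paragraph{The upper bound.}
Let $H$ be arbitrary. We may assume $\eta\le1$, since otherwise (\ref{upper}) follows from $\Fm\le N$. We compare the entropy produced by dephasing with the entropy removed by decay, in the spirit of the quantum de Bruijn identity \cite{KS}.

Take $O=\ln\rho$ in (\ref{stat}), defined as zero on the kernel. This gives $\tr(\ln\rho\;\D\rho)=0$. The support is invariant under each jump operator $L$, so
\[
\tr(\ln\rho\;\mathcal L[L]\rho)=\sum_{p_\alpha,p_\beta>0}|\langle\alpha|L|\beta\rangle|^2\,p_\beta\ln\frac{p_\alpha}{p_\beta}.
\]
For $L=\sigma_-^i$ this is at most $\av{LL^\dagger}\le1$, because $p_\beta\ln(p_\alpha/p_\beta)\le p_\alpha$. For $L=\sigma_z^i$ we symmetrize the sum and use $(p-p')\ln(p/p')\ge2(p-p')^2/(p+p')$. There are no matrix elements between support and kernel, so the sum is at most $-F_i/2$ with $F_i=F(\rho,\sigma_z^i)$. Equation (\ref{cold}) then gives
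\begin{equation}\label{sumF}
\sum_iF_i\le\frac{8\Gamma_1N}{2\Gamma_2-\Gamma_1}\le8\eta N .
\end{equation}
By the seminorm property, $F(\rho,J_z)\le\frac N4\sum_iF_i\le2\eta N^2$.

Given a direction $\vec e$, choose the $x$ axis so that $\vec e$ lies in the $xz$ plane. Put $G=2J_x$, $G_i=G-\sigma_x^i$ and $g=\av{G^2}$. We have $i[\sigma_z^i,\sigma_y^iG_i]=2\sigma_x^iG_i$ and $\sum_iG_i^2=(N-2)G^2+N$. Using (\ref{cr}) and (\ref{sumF}),
\[
g-N=\sum_i\av{\sigma_x^iG_i}\le\frac12\sum_i\sqrt{F_i\av{G_i^2}}\le\sqrt{2\eta N^2(g+1)}\le\eta N^2+\frac{g+1}2 .
\]
So $F(\rho,J_x)\le g\le2N+1+2\eta N^2$. The seminorm property gives
\[
F(\rho,J_{\vec e})\le F(\rho,J_x)+F(\rho,J_z)\le2N+1+4\eta N^2,
\]
which proves (\ref{upper}).

\subsection{Non-Dephasing Case}

We now allow any $B$, $C$, $s$ and $|\chi\rangle$. On one qubit,
\begin{equation}\label{unital}
\D_i(\mathbf 1)=r(2|\chi\rangle\langle\chi|-\mathbf 1)+B(1-2s)(|0\rangle\langle0|-|1\rangle\langle1|).
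\end{equation}
The dissipator is called unital if this operator vanishes.

\medskip\noindent\textbf{Result 2.} \emph{If $\D_i$ is unital, then $\Fm=0$ in the steady state of every Hamiltonian. Otherwise there is a constant $c>0$, depending only on $\D_i$, such that for every sufficiently large $N$ some Hamiltonian has a steady state with $\Fm\ge cN$.}
\medskip

In the unital case the unique steady state is maximally mixed, which proves the first part. For the second part the noise may excite the mediators and carry the probe above the level $w$, so we need a different construction.

\paragraph{The Hamiltonian.}
Following the approach of \cite{SGB}, we choose the state first and then a Hamiltonian which stabilizes it. Let $\{P_a\}$ be any orthogonal projectors which sum to $\mathbf 1$. The numbers $\tr(P_a\D P_{a'})/\tr P_{a'}$ form the generator of a classical Markov chain. A stationary distribution $(p_a)$ of this chain gives a state with
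\begin{equation}\label{block}
\rho=\sum_ap_a\frac{P_a}{\tr P_a},\qquad \tr(P_a\D\rho)=0\quad\text{for all }a .
\end{equation}

We claim that $\rho$ is a limit of steady states. In each block, take the discrete Fourier transform of an eigenbasis of the traceless operator $P_a(\D\rho)P_a$. In the resulting basis $\{|\xi\rangle\}$, the state $\rho$ is diagonal and $\D\rho$ has zero diagonal. Let $H_1$ be nondegenerate and diagonal in this basis, and take $H=\lambda H_1$.

Any limit point $\rho'$ of the steady states as $\lambda\to\infty$ commutes with $H_1$ and satisfies $\langle\xi|\D\rho'|\xi\rangle=0$ for all $\xi$. So the diagonals of $\rho$ and $\rho'$ are both stationary for the chain with rates $\sum_L|\langle\xi|L|\xi'\rangle|^2$, where $L$ runs over the jump operators with their rates absorbed. The span of a closed class of this chain is invariant under all $L$, and therefore contains $|\chi\rangle^{\otimes N}$. Thus there is only one closed class, and $\rho'=\rho$. By lower semicontinuity, it suffices to find projectors for which (\ref{block}) has a QFI of order $N^2$.

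We redefine $|0\rangle$ and $|1\rangle$ as the eigenvectors of (\ref{unital}) with positive and negative eigenvalue, and use this basis for $k$, $b$, $Q$ and $J_x$. A common rotation of all qubits does not change $\Fm$. Averaging $\D_i$ over rotations about the new $z$ axis gives a generator with
\begin{equation}\label{avg}
q\mapsto-\Gamma_1(q-\nu),\qquad\sigma_\pm\mapsto(-\Gamma_2\pm i\omega)\sigma_\pm .
\end{equation}
Here $\Gamma_1,\Gamma_2\ge r$, and $0\le\nu<1/2$ by the choice of basis. Put
\[
\eta=\Gamma_1/\Gamma_2,\quad\theta=\tfrac12-\nu,\quad n=\lfloor\epsilon N\rfloor,\quad m=N-n,\quad w=\lfloor n(1-\theta)/2\rfloor ,
\]
with a small constant $\epsilon$ to be fixed below. As the $P_a$ we take the joint spectral projectors of the three commuting operators
\[
Q,\qquad z=\max(k-w,0),\qquad K=b+\max(w-k,0).
\]

\paragraph{The steady state.}
All averages now refer to the limiting state (\ref{block}), for which $\av{\D^\dagger f(Q,z,K)}=0$ for every function $f$. The state and these observables are invariant under rotations about $z$, so we may use the averaged generator (\ref{avg}). On functions of $k$ and $b$ it acts by independent flips, $0\to1$ at rate $\Gamma_1\nu$ and $1\to0$ at rate $\Gamma_1(1-\nu)$.

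We show that $k$ usually lies within a constant distance of $w$. For $k>w$ the drift of $k$ is $-\Gamma_1(k-n\nu)\le-\Gamma_1n\theta/2$. The total flip rate of the probe is at most $\Gamma_1n$. Hence $\D^\dagger z^2\le\Gamma_1n(1-\theta z)$, and
\begin{equation}\label{z}
\av z\le1/\theta .
\end{equation}
Next let $x=K-m\nu$. A flip changes $x$ by at most one, and $|\D^\dagger x+\Gamma_1x|\le2\Gamma_1n$. So
\[
\D^\dagger x^2\le\Gamma_1(-2x^2+4n|x|+N)\le\Gamma_1(-x^2+4n^2+N).
\]
Thus $\av{x^2}\le4n^2+N$, and
\begin{equation}\label{K}
\Pr\big[K>m(1-\theta)/2\big]\le\frac{4(4n^2+N)}{m^2\theta^2}.
\end{equation}

Consider a block with $z=0$ and $K\le m(1-\theta)/2$. The state is uniform on the block, and each spin multiplet of the probe has one vector at each allowed $k$. The weight of $k=w-j$ is therefore proportional to $\binom m{K-j}$ until the bottom of the multiplet is reached, and zero afterwards. Each step $j\to j+1$ multiplies the weight by at most $K/(m-K)\le(1-\theta)/(1+\theta)$. Together with (\ref{z}) and (\ref{K}), this gives for every integer $\ell\ge1$
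\begin{equation}\label{tail}
\delta:=\Pr\big[|k-w|>\ell\big]\le\frac1{\theta\ell}+\Big(\frac{1-\theta}{1+\theta}\Big)^{\ell}+\frac{4(4n^2+N)}{m^2\theta^2}.
\end{equation}

The condition $\av{\D^\dagger Q}=0$ reads
\[
\av W=\tfrac\eta2\av{(k-n\nu)(n-2k)}+O(n).
\]
For fixed $\ell$, the product on the right is $\theta^2n^2/2+O(n)$ in the window $|k-w|\le\ell$, and it is at least $-n^2$ elsewhere. Let $\Pi$ project on the window. Since $W\le S_+S_-\le n^2$,
\begin{equation}\label{window}
\av{S_+S_-\Pi}\ge n^2\Big[\frac{\eta\theta^2}4(1-\delta)-\frac{\eta\delta}2-\delta\Big]-O(n)\ge\frac{\eta\theta^2n^2}8 .
\end{equation}
For the last step we fix $\ell$ large and $\epsilon$ small in (\ref{tail}), depending only on $\eta$ and $\theta$, and then take $N$ large.

\paragraph{The QFI.}
Let $f(k)$ be the number of integers in $[w-\ell,w+\ell]$ which do not exceed $k$. The observable $O=i(S_+f(k)-f(k)S_-)$ has $\|O\|\le(2\ell+1)(n+1)$. Since $\rho$ commutes with $k$,
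\[
\av{i[J_x,O]}=\av{f(k-1)S_+S_--f(k)S_-S_+}=-\av{S_+S_-\Pi}-\av{f(k)(n-2k)} .
\]
Equations (\ref{cr}) and (\ref{window}) now give
\begin{equation}
F(\rho,J_x)\ge(1-o(1))\Big(\frac{\eta\theta^2\epsilon}{8(2\ell+1)}\Big)^2N^2 ,
\end{equation}
which completes the proof of Result 2.

For dephasing with the reset state $|+\rangle$ used in \cite{Alt}, the operator (\ref{unital}) is $r\sigma_x$. Heisenberg scaling is then possible for every $\gamma$. For reset to the lower level, (\ref{unital}) is nonzero for all $0\le s\le1/2$. In the two-qubit example of \cite{Alt} the gain over the shot-noise limit is lost at $s=0.193$. With many qubits, a gain proportional to $N$ is possible even at infinite temperature, $s=1/2$, and for any positive reset rate.

\section{Conclusion}

We have shown that a local reset mechanism and a time-independent Hamiltonian can keep the QFI of a noisy $N$-qubit system at order $N^2$. The unique steady state then has an entanglement depth proportional to $N$. For dephasing and reset to the lower level, the best QFI per particle is $1+Nr/(r+\gamma)$ up to absolute constant factors. Two-body interactions reach this order, and no Hamiltonian exceeds it. For general noise, Heisenberg scaling is possible exactly when the single-qubit dissipator is not unital.

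As in \cite{Alt}, the QFI here refers to a unitary rotation applied to the prepared steady state. The results therefore do not conflict with the limits on estimation when noise acts during the rotation \cite{DKG}. They describe what the master equation (\ref{master}) allows at large $N$. Our couplings are long-ranged and much stronger than the reset rate, and we have optimized neither their size nor the constants.

Two questions remain open. One is whether two-body interactions suffice at nonzero temperature, or with the reset state $|+\rangle$. The other is how large the QFI can be when the interactions have short range or bounded strength.

\end{document}
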